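\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\inner}[2]{\langle#1,#2\rangle}
\newcommand{\SQH}{\mathrm{SQH}}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}

\begin{document}

\title[Toeplitz products with one-sided symbols]{Finite Rank Perturbations of Toeplitz Products with One-Sided Symbols}
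\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Le and Thilakarathna showed that, for polynomial symbols, the operator $\sum_jT_{F_j}T_{G_j}-T_H$ on the Bergman space has finite rank exactly when $H=\sum_jF_j\diamond G_j$, where $\diamond$ is a noncommutative convolution. We prove this criterion, with a sharp rank bound, for all $L^2$ symbols such that the angular frequencies of $F_j$ are bounded above and those of $G_j$ are bounded below. No decay condition can replace these bounds. We then prove a Titchmarsh theorem for $\diamond$. It follows that if two nonzero bounded symbols each have frequencies bounded on one side, then the product of their Toeplitz operators has infinite rank.
\end{abstract}

\maketitle

\section{Introduction}

We write $\D$ for the open unit disk, $dA$ for area measure of total mass one, and $A^2$ for the Bergman space of holomorphic functions in $L^2=L^2(\D,dA)$. A symbol $F\in L^1$ determines the Toeplitz operator
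\[
T_Fh(z)=\int_\D\frac{F(w)h(w)}{(1-\bar wz)^2}\,dA(w),
\]
which is defined at least on polynomials and is bounded on $A^2$ when $F$ is bounded. Expand $F$ on circles as $\sum_m\phi_m(r)e^{im\theta}$ and let $\spec F$ be the set of $m$ with $\phi_m\ne0$. We call $F$ \emph{one-sided} if $\spec F$ is bounded above or bounded below. The integrable symbols with finite spectrum form the span $\SQH$ of the quasihomogeneous functions. Our subject is the question of when
\begin{equation}\label{E:S}
S=\sum_{j=1}^NT_{F_j}T_{G_j}-T_H
\end{equation}
has finite rank.

The question goes back to the work of Brown and Halmos \cite{BH} on the Hardy space. On the Bergman space, harmonic symbols have been treated through the Berezin transform by Ahern and \v{C}u\v{c}kovi\'c \cite{AC}, Ahern \cite{Ah}, Ding, Qin and Zheng \cite{DQZ}, and Le and Tikaradze \cite{LTi}. Quasihomogeneous symbols have been treated through the Mellin transform, notably in \cite{LSZ}. Building on the second method, Le and Thilakarathna \cite{LT} introduced a convolution $\diamond$. They proved that if $F_j,G_j$ are polynomials in $z$ and $\bar z$, then $S$ has finite rank precisely when $H=\sum_jF_j\diamond G_j$. Their Theorem 2.10 allows symbols in $\SQH$, provided that every $F_j\diamond G_j$ exists as a function.

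\begin{remark}
The two symbols in a product will always lie both in $L^2$ or both in $\SQH$. Then $T_Gz^k$ and $T_{\bar F}z^\ell$ belong to $A^2$, and $\inner{T_FT_Gz^k}{z^\ell}$ stands for $\inner{T_Gz^k}{T_{\bar F}z^\ell}$. For $H\in L^1$, $\inner{T_Hz^k}{z^\ell}$ stands for $\int Hz^k\bar z^\ell\,dA$. The rank of $S$ is that of the matrix $(\inner{Sz^k}{z^\ell})_{k,\ell\ge0}$. For bounded operators this is the usual rank.
\end{remark}

We define $F\diamond G$ as a distribution. This removes the existence hypothesis and admits infinitely many frequencies, with no smoothness assumption.

\begin{theoremA}
Let $M_1,M_2\ge1$. For $1\le j\le N$, let $F_j,G_j$ lie both in $L^2$ or both in $\SQH$, with $\spec F_j\subset(-\infty,M_1]$ and $\spec G_j\subset[-M_2,\infty)$. Let $H\in L^1$. Then $S$ has finite rank if and only if
\[
H=\sum_{j=1}^NF_j\diamond G_j\quad\text{as distributions on }\C\setminus\{0\}.
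\]
In that case its rank is at most $\min(M_1,M_2)$, and at most $\min(M_1,M_2)-1$ if all $F_j,G_j$ are bounded.
\end{theoremA}

The case $N=1$, $H=0$ contains the zero product problem, which asks whether $T_FT_G=0$ forces $F=0$ or $G=0$. This is open for general bounded symbols; see \cite{QLH,WZ} for recent accounts. Qin, Liu and Huang \cite{QLH} gave a positive answer, for finite rank products as well, when one symbol has finite spectrum. Earlier, Louhichi, Rao and Yousef \cite{LRY} and Le \cite{Le} had treated a right symbol with a highest frequency, under a nonvanishing condition on moments. Results for two spectra bounded on the same side are also described in \cite{QLH}.

These arguments rely on a finite recurrence or on an extreme frequency that can be isolated. Neither is available in the setting of Theorem A, where every matrix entry of $T_FT_G$ may be an infinite sum. Our second result covers this case. Let $\rad F$ be the least $\lambda\ge0$ such that $F$ is supported in $\{|z|\le\lambda\}$.

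\begin{theoremB}
Let $F$ and $G$ be bounded symbols.

\textup{(a)} Suppose that $\spec F$ is bounded above and $\spec G$ is bounded below. If $H\in L^1$ and $T_FT_G-T_H$ has finite rank, then $\rad H=\rad F\cdot\rad G$.

\textup{(b)} If $F$ and $G$ are one-sided and $T_FT_G$ has finite rank, then $F=0$ or $G=0$.
\end{theoremB}

Part (a) comes from an analogue for $\diamond$ of Titchmarsh's convolution theorem \cite{Ti}. Up to a derivative, $\diamond$ is a convolution twisted by a real exponential factor, and we show that it obeys a Parseval identity in spite of that factor. Parseval's formula was used by Doss \cite{Do} to prove the classical theorem. For the usual twisted convolution, where the factor is unimodular, see the recent work of Qin \cite{Qin} on conic supports.

We prove the necessity in Theorem A, and Theorem B(a), in local forms that require only exponential decay of the positive frequencies of $F$ and the negative frequencies of $G$ near the unit circle (Theorem \ref{T:nec} and Corollary \ref{C:rad}). These cover symbols that are real analytic near the circle. The sufficiency in Theorem A cannot be extended in this way, since it fails for entire functions (Example \ref{X:entire}). We do not settle the zero product problem for arbitrary bounded symbols.

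Section 2 constructs the convolution and proves Theorem A. The Titchmarsh theorem and Theorem B are proved in Section 3, and Section 4 contains examples.

\section{The convolution and finite rank perturbations}

Symbols are extended by zero outside $\D$. We identify $\C\setminus\{0\}$ with $\R\times\T$ through $z=e^{-y+i\theta}$, where $\T$ carries the measure $d\theta/2\pi$. In these coordinates we write $f,g$ for $F\sim\sum\phi_m(r)e^{im\theta}$ and $G\sim\sum\psi_n(r)e^{in\theta}$. Their Fourier coefficients are $f_m(\sigma)=\phi_m(e^{-\sigma})$ and $g_n(\tau)=\psi_n(e^{-\tau})$. The Mellin transform $\widehat\phi_m(\zeta)=\int_0^1\phi_m(r)r^{\zeta-1}dr$ is the Laplace transform of $f_m$. Put
\begin{equation}\label{E:c}
c_{mn}(y)=\int_0^yf_m(\sigma)g_n(\tau)e^{m\tau-n\sigma}\,d\sigma\qquad(\tau=y-\sigma),
\end{equation}
with $c_{mn}(y)=0$ for $y<0$. We use throughout the abbreviations $x_\pm=\max(\pm x,0)$ and
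\[
d=m+n,\qquad\nu=\min(-m,n).
\]
Then $n-m=|d|+2\nu$ and $e^{m\tau-n\sigma}\le e^{-\nu y}$. The numbers $d$ and $\nu$ determine $(m,n)$.

In \cite[Definition 2.5]{LT}, the convolution of $\phi_me^{im\theta}$ and $\psi_ne^{in\theta}$ is $\omega(r)e^{id\theta}$ whenever there is a function $\omega$ with
\[
\widehat\omega(\zeta)=(\zeta-m+n)\,\widehat\phi_m(\zeta+n)\,\widehat\psi_n(\zeta-m).
\]
The right side is the Laplace transform of the distribution $c_{mn}'+(n-m)c_{mn}$, which always exists. We shall sum these distributions over $m$ and $n$.

\begin{definition}
Let $0\le R<1$, and let $F,G$ lie both in $L^2$ or both in $\SQH$. The pair $(F,G)$ is \emph{$R$-admissible} if, for every $\rho\in(R,1)$,
\[
\int_\rho^1\big(|\phi_m(r)|^2+|\psi_{-m}(r)|^2\big)\,dr=O(\rho^{2m})\qquad(m\to+\infty).
\]
\end{definition}

The pairs in Theorem A are $0$-admissible, as are pairs of entire functions of $(z,\bar z)$. Two $L^2$ symbols that extend real analytically across the unit circle form an $R$-admissible pair for some $R$.

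\begin{lemma}\label{L:conv}
Let $(F,G)$ be $R$-admissible and $0<Y<\log(1/R)$. Then
\[
\sup_d\sum_{m+n=d}(1+|\nu|)\int_0^Y|c_{mn}|\,dy<\infty.
\]
If $F,G\in L^2$, then $\sum_{m+n=d}c_{mn}$ is continuous on $(-\infty,Y]$ for each $d$.
\end{lemma}

\begin{proof}
For $\SQH$ there are only finitely many terms. Let $F,G\in L^2$, and let $\|\cdot\|$ be the norm of $L^2(0,Y)$. Each $c_{mn}$ is continuous, and $|c_{mn}|\le e^{\nu_-Y}\|f_m\|\|g_n\|$ on $[0,Y]$. If $\nu<0$, then $m=|\nu|$ or $n=-|\nu|$. Hence for every $Y''<\log(1/R)$,
\begin{equation}\label{E:tail}
\|f_m\|\|g_n\|\le Ce^{-|\nu|Y''}\qquad(\nu<0).
\end{equation}
If $\nu>0$, then
\[
\int_0^Y|c_{mn}|\,dy\le\int_0^Y|f_m|e^{-\nu\sigma}d\sigma\int_0^Y|g_n|e^{-\nu\tau}d\tau\le\frac{\|f_m\|\|g_n\|}{2\nu}.
\]
Finally, $\sum_{m+n=d}\|f_m\|\|g_n\|$ is bounded in $d$ by the Cauchy--Schwarz inequality. Both assertions follow on taking $Y''>Y$.
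\end{proof}

\begin{definition}
For an $R$-admissible pair put $u_d=\sum_{m+n=d}c_{mn}$ and $v_d=\sum_{m+n=d}\nu c_{mn}$, and define
\begin{equation}\label{E:diamond}
F\diamond G=\sum_{m,n}\big(c_{mn}'+(n-m)c_{mn}\big)e^{id\theta}=\sum_d\big(u_d'+|d|u_d+2v_d\big)e^{id\theta}.
\end{equation}
\end{definition}

By Lemma \ref{L:conv}, this is a distribution on $\{|z|>R\}$. It vanishes for $|z|>1$, and it agrees with the convolution of \cite{LT} when the latter exists. Formula \eqref{E:c} shows that $\overline{F\diamond G}=\bar G\diamond\bar F$. We pair distributions with test functions so as to extend integration against $dA$. Thus, if $W\sim\sum W_d(y)e^{id\theta}$ has compact support in $\C\setminus\{0\}$, then $W(z^k\bar z^\ell)=2\int W_{\ell-k}\,e^{-(k+\ell+2)y}dy$.

We next compute the matrix of a product. Given $k,\ell\ge0$ and $m+n=\ell-k$, set
\[
\zeta=k+\ell+2,\qquad p=k+n=\ell-m=\nu+\max(k,\ell).
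\]
Then $\zeta+n=p+\ell+2$, $\zeta-m=p+k+2$ and $\zeta+n-m=2p+2$. Since $\inner{T_Gz^k}{z^p}=2\widehat\psi_n(p+k+2)$, expansion in the orthonormal basis $\sqrt{p+1}\,z^p$ gives
\begin{equation}\label{E:matrix}
\inner{T_FT_Gz^k}{z^\ell}=2\sum_{\substack{m+n=\ell-k\\p\ge0}}(2p+2)\int_0^\infty c_{mn}(y)e^{-\zeta y}\,dy.
\end{equation}

\begin{proposition}\label{P:approx}
Let $(F,G)$ be $R$-admissible and $R<\rho<1$. Let $\chi$ be a smooth radial function that equals $1$ for $|z|\ge\rho$ and vanishes near $\{|z|\le R\}$. Then
\[
\inner{T_FT_Gz^k}{z^\ell}=\big(\chi\cdot(F\diamond G)\big)(z^k\bar z^\ell)+O(\rho^{\min(k,\ell)}).
\]
\end{proposition}

\begin{proof}
Put $Y=\log(1/\rho)$ and view $\chi$ as a function of $y$. Choose $Y<Y'<Y''<\log(1/R)$ with $\chi=0$ on $[Y',\infty)$. By \eqref{E:diamond}, the first term on the right is
\[
2\sum_{m+n=\ell-k}\int c_{mn}\big((2p+2)\chi-\chi'\big)e^{-\zeta y}\,dy.
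\]
The terms with $p\ge0$ differ from those of \eqref{E:matrix} only on $y\ge Y$. The total difference is at most
\[
C\sum_{p\ge0}(p+1)\iint_{\sigma+\tau\ge Y}|f_m(\sigma)g_n(\tau)|\,e^{-(p+\ell+2)\sigma-(p+k+2)\tau}\,d\sigma\,d\tau,
\]
and this is at most $C\|F\|_1\|G\|_1\sum_{p\ge0}(p+1)\rho^{p+\min(k,\ell)}$.

If $p<0$, then $|\nu|\ge\zeta/2$ and $|2p+2|\le2|\nu|$. For $\SQH$, such terms occur for only finitely many $(k,\ell)$. For $L^2$ symbols we apply \eqref{E:tail} on $(0,Y')$ and bound their sum by
\[
C\sum_{\nu<0}|\nu|\,e^{-|\nu|Y''}e^{(|\nu|-\zeta/2)Y'}\le Ce^{-\zeta Y'/2}\le C\rho^{\min(k,\ell)}.\qedhere
\]
\end{proof}

We need a form of Luecking's finite rank theorem \cite{Lu} that tolerates this error. The proof uses Luecking's determinants and the shift along diagonals from \cite{Le}. Luecking's theorem was extended to distributions by Alexandrov and Rozenblum \cite{AR}.

\begin{lemma}\label{L:Luecking}
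Let $W$ be a compactly supported distribution on $\C$, let $\lambda=\rad W$, and let $0<\rho<\lambda^2$. Suppose that $W(z^k\bar z^\ell)=K_{k\ell}+O(\rho^{\min(k,\ell)})$, where the matrix $K$ has finite rank. Then $\supp W\cap\{|z|>\lambda'\}$ is finite for some $\lambda'\in[\sqrt\rho,\lambda)$.
\end{lemma}

\begin{proof}
Let $J$ exceed the rank of $K$, and put $\beta=\rho\lambda^{2J-2}$. For a $J$-tuple $\alpha$ of nonnegative integers let $A_\alpha=\det(z_a^{\alpha_b})_{a,b=1}^J$. For integers $t\ge0$,
\[
W^{\otimes J}\big(A_\alpha\overline{A_{\alpha'}}\,|z_1\cdots z_J|^{2t}\big)=J!\,\det\big(W(z^{\alpha_a+t}\bar z^{\alpha_b'+t})\big)_{a,b=1}^J.
\]
Call this number $\mu_t$. Each entry on the right is $O((\lambda+\varepsilon)^{2t})$ for every $\varepsilon>0$, and the corresponding minor of $K$ is zero. Therefore $\limsup|\mu_t|^{1/t}\le\beta$.

The $\mu_t$ are the moments of a compactly supported distribution on $\R$, namely the image of $A_\alpha\overline{A_{\alpha'}}W^{\otimes J}$ under $x=|z_1\cdots z_J|^2$. Its Cauchy transform $\sum\mu_tx^{-t-1}$ is holomorphic for $|x|>\beta$, so it is supported in $[-\beta,\beta]$.

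Let $\eta$ be smooth with support in $(\beta,\infty)$, let $\Delta$ be the Vandermonde determinant, and put
\[
\Omega=\eta(|z_1\cdots z_J|^2)\,|\Delta|^2\,W^{\otimes J}.
\]
The $A_\alpha$ span the products of $\Delta$ with symmetric polynomials. Hence $\Omega$ annihilates all polynomials in the elementary symmetric functions $e_1,\dots,e_J$ and their conjugates. The image of $\Omega$ under $e=(e_1,\dots,e_J)$ is therefore zero. Where $\Delta\ne0$, the map $e$ is a local diffeomorphism whose fibers are the orbits of the symmetric group. As $\Omega$ is symmetric, it vanishes there. Since $\supp W^{\otimes J}=(\supp W)^J$, there cannot be $J$ distinct points of $\supp W$ of modulus greater than $\lambda'=\beta^{1/(2J)}$.
\end{proof}

\begin{theorem}\label{T:nec}
Let the pairs $(F_j,G_j)$ be $R$-admissible and let $H\in L^1$. If the operator $S$ in \eqref{E:S} has finite rank, then
\[
H=\sum_{j=1}^NF_j\diamond G_j\quad\text{on }\{|z|>\sqrt R\}.
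\]
The same holds if, for every $\rho\in(R,1)$, the matrix of $S$ differs from a finite rank matrix by $O(\rho^{\min(k,\ell)})$.
\end{theorem}

\begin{proof}
Take $\rho$ and $\chi$ as in Proposition \ref{P:approx}, and put $W=\chi\cdot(\sum_jF_j\diamond G_j-H)$. The moments of $(1-\chi)H$ are $O(\rho^{k+\ell})$, so $W(z^k\bar z^\ell)$ has the form required in Lemma \ref{L:Luecking}. It suffices to show that $\rad W\le\sqrt\rho$.

Otherwise $W$ is nonzero and finitely supported on some region $|z|>\lambda'$ with $\lambda'\ge\sqrt\rho$. There $\chi=1$, and $W_d$ is a finite sum $\sum_{a,b}E_{ab}(d)\,\delta^{(b)}(y-y_a)$ with distinct $y_a$. Each $E_{ab}$ is an exponential polynomial in $d$, and not all of them are zero. For large $d$ the pairs from $\SQH$ do not contribute to $W_d$. Lemma \ref{L:conv} and \eqref{E:diamond} then show that $W_d$ is the derivative of a continuous function on this region. Having finite support, it is zero. Thus every $E_{ab}$ vanishes for all large $d$, hence identically, which is a contradiction.
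\end{proof}

\begin{proof}[Proof of Theorem A]
Necessity is the case $R=0$ of Theorem \ref{T:nec}. Conversely, let $H=\sum_jF_j\diamond G_j$, and fix $k,\ell$ with $k\ge M_2$ or $\ell\ge M_1$. Put $d=\ell-k$. Every nonzero $c_{mn}$ with $m+n=d$ has $p\ge0$, and
\begin{equation}\label{E:abs}
\int_0^\infty|c_{mn}|e^{-\zeta y}dy\le\int_0^1|\phi_m|r^{p+\ell+1}dr\int_0^1|\psi_n|r^{p+k+1}dr<\infty.
\end{equation}
For $L^2$ symbols the right side is at most $\|\phi_m\|\|\psi_n\|/(2p+2)$, with norms in $L^2(r\,dr)$. So the series for $u_d$ and $v_d$ converge absolutely in $L^1(e^{-\zeta y}dy)$.

Now let $u_d,v_d$ denote the sums of these functions over $j$. The $d$th coefficient of $H$ is $h_d=u_d'+|d|u_d+2v_d$, and it also belongs to $L^1(e^{-\zeta y}dy)$. Hence $e^{-\zeta y}u_d$ and its derivative are integrable on $\R$, and integration by parts gives
\[
\inner{T_Hz^k}{z^\ell}=2\int h_de^{-\zeta y}dy=2\int\big((\zeta+|d|)u_d+2v_d\big)e^{-\zeta y}dy.
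\]
Since $\zeta+|d|+2\nu=2p+2$, comparison with \eqref{E:matrix} yields $\inner{Sz^k}{z^\ell}=0$. The matrix of $S$ is thus supported in $k<M_2$, $\ell<M_1$.

If the $F_j,G_j$ are bounded, the argument works as soon as $k\ge M_2-1$ or $\ell\ge M_1-1$. Indeed, the only new term has $p=-1$. It still satisfies \eqref{E:abs}, and its factor $2p+2$ is zero.
\end{proof}

\section{Bounded symbols}

The aim of this section is to show that supports multiply under $\diamond$. We first study the sums $u_d$ and $v_d$ for functions supported in a fixed strip.

Fix $0<Y_1<Y_2$ and put $\eta_0=(Y_2-Y_1)/4$. For $f$ supported in $[0,Y_1]\times\T$ let
\[
\|f\|_*=\Big\|\sum_{m\le0}f_me^{im\theta}\Big\|_{L^8(\R\times\T)}+\sum_{m>0}e^{mY_2}\|f_m\|,
\]
where an unmarked norm now means that of $L^2(\R)$ or $L^2(\R\times\T)$. We call $(f,g)$ a \emph{good pair} if both functions are supported in this strip and $\|f\|_*$ and $\|\bar g\|_*$ are finite. It is \emph{normalized} if both norms are at most $1$, and \emph{finite} if both spectra are finite. By the theorem of M.~Riesz, Fourier partial sums converge in the norm $\|\cdot\|_*$. For a finite pair and a multiplier $\mu=\mu(m,n)$ we put
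\[
B[\mu]=\sum_{m,n}\mu\,c_{mn}(y)e^{id\theta},\qquad U=U(f,g)=B[1],\qquad V=V(f,g)=B[\nu].
\]
We also put
\[
X_q(\sigma,\tau)=\sum_{n-m=q}\overline{f_m(\sigma)}\,g_n(\tau)\,e^{m\tau-n\sigma}\qquad(q\in\Z).
\]
The next identity is the key step.

\begin{lemma}\label{L:Parseval}
For every finite good pair,
\[
\|U(f,g)\|^2=\sum_q\int_\R\Big|\int_\R X_q(\sigma,\sigma+w)\,d\sigma\Big|^2dw.
\]
\end{lemma}

\begin{proof}
The left side equals
\[
\sum_{m+n=m'+n'}\iiint f_m(\sigma)g_n(\tau)\overline{f_{m'}(\sigma')g_{n'}(\tau')}\,e^{m\tau-n\sigma+m'\tau'-n'\sigma'}\,d\sigma\,d\sigma'\,dy,
\]
where $\sigma+\tau=\sigma'+\tau'=y$. The two constraints give $(m-m')(\tau-\tau')=(n-n')(\sigma-\sigma')$. Consequently the exponent is equal to
\[
(m'\tau-n\sigma')+(m\tau'-n'\sigma).
\]
The constraints can also be written as $n-m'=n'-m=q$ and $\tau-\sigma'=\tau'-\sigma=w$, with $w=y-\sigma-\sigma'$. In these variables the expression becomes
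\[
\sum_q\iiint X_q(\sigma',\sigma'+w)\overline{X_q(\sigma,\sigma+w)}\,d\sigma\,d\sigma'\,dw.\qedhere
\]
\end{proof}

Because of the derivative in \eqref{E:diamond}, we cannot apply this identity directly to $F\diamond G$. The next two results let us work with difference quotients instead. Their constants depend only on $Y_1$ and $Y_2$.

\begin{lemma}\label{L:bounds}
For every finite normalized pair and $0\le x\le\eta\le\eta_0$,
\[
\|B[e^{-\eta(n-m)}]\|\le C,\qquad\|V\|\le C,\qquad\|B[\nu(e^{-\eta|d|-2x\nu}-1)]\|\le C\eta^{1/20}.
\]
\end{lemma}

\begin{proof}
Call the three multipliers $\mu_1,\mu_2,\mu_3$. First consider the terms with $m>0$, for which $|\nu|\le m+n_-$. Young's inequality gives
\[
\|c_{mn}\|\le\|e^{-n\sigma}f_m\|_{L^1}\|e^{m\tau}g_n\|\le C(1+|n|)^{-1/2}e^{(m+n_-)Y_1}\|f_m\|\|g_n\|.
\]
We have $|\mu_1|\le e^{2\eta|\nu|}$. From $|e^{-t}-1|\le|t|^{1/2}\max(1,e^{-t})$ we also get
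\[
|\mu_3|\le|\nu|\big(3\eta(m+|n|)\big)^{1/2}e^{2\eta|\nu|}.
\]
So in all three cases $|\mu|\,\|c_{mn}\|\le Ce^{(m+n_-)Y_2}\|f_m\|\|g_n\|$, with an extra factor $\eta^{1/2}$ for $\mu_3$. For fixed $m$ the terms are orthogonal. Summing in $\ell^2$ over $n$ and then in $\ell^1$ over $m$ gives the desired bounds. The terms with $n<0$ and $m\le0$ are handled in the same way.

We may now assume that only $m\le0\le n$ occur. Write $B[\mu](y,\cdot)=\int_0^yb_\mu(\sigma,\tau)\,d\sigma$, where
\[
b_\mu(\sigma,\tau)=\sum_{m,n}\mu\,e^{-|m|\tau-n\sigma}f_m(\sigma)g_n(\tau)e^{id\theta}.
\]
Let $\alpha(\sigma)$ and $\beta(\tau)$ be the $L^4(\T)$ norms of $f(\sigma,\cdot)$ and $g(\tau,\cdot)$. We claim that, for each of the three multipliers,
\begin{equation}\label{E:kernel}
\|b_\mu(\sigma,\tau)\|_{L^2(\T)}\le Cy^{-1}\alpha(\sigma)\beta(\tau).
\end{equation}
On $L^s(\T)$, $1\le s\le\infty$, the Poisson multiplier $e^{-t|m|}$ is a contraction, and $|m|e^{-t|m|}$ has norm at most $C/t$. Since $y\le2Y_1$, H\"older's inequality proves \eqref{E:kernel} for $\mu_1$. For $\mu_2$ we may assume by symmetry that $\tau\ge y/2$. As $\nu=|m|-d_-$,
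\[
\nu e^{-|m|\tau-n\sigma}=|m|e^{-|m|\tau}\cdot e^{-n\sigma}-d_-e^{-\tau d_-/2}\cdot e^{-|m|\tau/2}\cdot e^{-n(\sigma+\tau/2)}.
\]
The factor $d_-e^{-\tau d_-/2}$ acts on the product of the two functions, with norm at most $1/\tau$ on $L^2(\T)$. This proves \eqref{E:kernel} for $\mu_2$. It follows for $\mu_3$, because $e^{-\eta|d|-2x\nu}=e^{-(\eta-x)|d|}e^{-x|m|}e^{-xn}$.

We also have $|\mu_3|\le\eta\nu(|m|+n)\le2\eta|m|n$. Summing absolute values gives $|b_{\mu_3}|\le2\eta(\sigma\tau)^{-2}\alpha(\sigma)\beta(\tau)$. A weighted geometric mean of this bound and \eqref{E:kernel} yields
\[
\|b_{\mu_3}(\sigma,\tau)\|_{L^2(\T)}\le C\eta^{1/20}y^{-1}\cdot\sigma^{-1/10}\alpha(\sigma)\cdot\tau^{-1/10}\beta(\tau).
\]
Finally, $y^{-1}\int_0^y\alpha(\sigma)\beta(\tau)d\sigma=\int_0^1\alpha(ty)\beta((1-t)y)\,dt$. By the inequalities of Minkowski and H\"older, its $L^2(dy)$ norm is at most
\[
\|\alpha\|_{L^4}\|\beta\|_{L^4}\int_0^1\big(t(1-t)\big)^{-1/4}dt.
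\]
The same applies to $\sigma^{-1/10}\alpha$ and $\tau^{-1/10}\beta$. These are bounded in $L^4$ because $\alpha$, $\beta$ and $\sigma^{-1/10}$ are bounded in $L^8(0,Y_1)$.
\end{proof}

In particular, $U$ and $V$ extend by continuity to all good pairs.

\begin{proposition}\label{P:Holder}
Every normalized good pair satisfies $\|V\|\le C\|U\|^\gamma$, where $\gamma=1/80$.
\end{proposition}

\begin{proof}
We may assume that the pair is finite. Replacing $f_m,g_n$ by $e^{m\eta}f_m,e^{-n\eta}g_n$ turns $U$ into $U_\eta=B[e^{-\eta(n-m)}]$ and $X_q$ into $e^{-\eta q}X_q$. For $0<\eta\le\eta_0/2$, Lemma \ref{L:Parseval}, the Cauchy--Schwarz inequality in $q$, and Lemma \ref{L:bounds} give
\[
\|U_\eta\|^2\le\|U\|\,\|U_{2\eta}\|\le C\|U\|.
\]
On the other hand,
\[
B[e^{-\eta|d|}]-U_\eta=2\int_0^\eta B[\nu e^{-\eta|d|-2x\nu}]\,dx.
\]
The right side is within $C\eta^{1+1/20}$ of $2\eta V$, and $\|B[e^{-\eta|d|}]\|\le\|U\|\le C$. Hence $\|V\|\le C\eta^{-1}\|U\|^{1/2}+C\eta^{1/20}$. Take $\eta=\|U\|^{1/4}$ if this is at most $\eta_0/2$, letting $\eta\to0$ if $U=0$. Otherwise use $\|V\|\le C$.
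\end{proof}

Let $a(f)$ be the supremum of the numbers $a$ such that $f$ vanishes on $(-\infty,a)\times\T$. For a good pair, $s\ge0$ and $\xi\in\R$, put
\[
\Lambda_q(s,\xi)=\iint X_q(\sigma,\tau)\,e^{i\xi(\tau-\sigma)-s(\sigma+\tau)}\,d\sigma\,d\tau.
\]

\begin{lemma}\label{L:support}
Let $(f,g)$ be a good pair.

\textup{(a)} We have $|\Lambda_q(s,\xi)|\le\sqrt{2Y_1}\,\|e^{-sy}U(f,g)\|$.

\textup{(b)} Let $\beta>0$. If $\Lambda_q(s,\xi)=O(e^{-\beta s})$ as $s\to+\infty$ for each $q$ and $\xi$, then $a(f)+a(g)\ge\beta$.
\end{lemma}

\begin{proof}
(a) For a finite pair, apply Lemma \ref{L:Parseval} to $(e^{-s\sigma}f,e^{-s\tau}g)$ and use the Cauchy--Schwarz inequality on $|w|\le Y_1$. The general case follows by continuity, since $\|X_q\|_{L^1(\R^2)}\le C\|f\|_*\|\bar g\|_*$.

(b) The function $\Lambda_q(\cdot,\xi)$ is the Laplace transform of the integrable function
\[
h(y)=\int X_q(\sigma,y-\sigma)e^{i\xi(y-2\sigma)}\,d\sigma.
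\]
The entire function $\int_0^\beta h(y)e^{s(\beta-y)}dy$ has exponential type. It is bounded on the closed left half-plane and, by hypothesis, on the positive axis. By the theorems of Phragm\'en--Lindel\"of and Liouville it is constant, and letting $s\to-\infty$ shows that it is zero. So $h=0$ almost everywhere on $(0,\beta)$. Letting $\xi$ run through the rationals, we find that every $X_q$ vanishes almost everywhere on $\{\sigma+\tau<\beta\}$.

The $X_q(\sigma,\tau)$ are the Fourier coefficients of
\[
\overline{\Big(\sum_mf_m(\sigma)e^{m\tau}e^{im\theta}\Big)}\cdot\Big(\sum_ng_n(\tau)e^{-n\sigma}e^{in\theta}\Big).
\]
For almost all $(\sigma,\tau)\in(0,Y_1)^2$, both factors have exponentially decaying coefficients and so are real analytic in $\theta$. If their product is zero, one of them is zero. Thus $f(\sigma,\cdot)=0$ or $g(\tau,\cdot)=0$ for almost all $(\sigma,\tau)$ with $\sigma+\tau<\beta$. This gives $a(f)+a(g)\ge\beta$.
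\end{proof}

\begin{theorem}\label{T:Titchmarsh}
Let $(F,G)$ be an $R$-admissible pair of bounded symbols, and let $R\le\rho<1$. Then $F\diamond G$ vanishes on $\{|z|>\rho\}$ if and only if $\rad F\cdot\rad G\le\rho$.
\end{theorem}

\begin{proof}
We have $\rad F=e^{-a(f)}$, and $c_{mn}(y)=0$ for $y<a(f)+a(g)$. This proves sufficiency. For necessity, suppose that $F\diamond G=0$ on $\{y<Y\}$, where $0<Y<\log(1/R)$. We must show that $a(f)+a(g)\ge Y$, and we may assume that both numbers are less than $Y$.

Replace $f$ and $g$ by their restrictions to $[0,Y]\times\T$. This changes neither $a(f),a(g)$ nor the functions $u_d,v_d$ on $(-\infty,Y)$. Choose $Y_1,Y_2$ and $t_0>0$ with
\[
Y+t_0<Y_1<Y_2<Y_2+t_0<\log(1/R).
\]
By admissibility and the theorem of M.~Riesz, $(f,g)$ is a good pair. From now on, constants may depend on $f$ and $g$.

\emph{Step 1: $a(f)+a(g)>0$.} We use difference quotients in the manner of Friedrichs' commutator lemma. For $0\le t\le t_0$ define a function $g^t$ and an operator $Q_t$ by
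\[
g_n^t(\tau)=e^{-nt}g_n(\tau-t),\qquad(Q_tw)_d(y)=e^{-|d|t}w_d(y-t).
\]
The pairs $(f,g^t)$ are good, with uniformly bounded norms. Replacing $g$ by $g^t$ turns $c_{mn}(y)$ into $e^{-(|d|+2\nu)t}c_{mn}(y-t)$. Since $1-e^{-2\nu t}=2\int_0^t\nu e^{-2\nu x}dx$, we obtain
\[
Q_tU(f,g)-U(f,g^t)=2\int_0^tQ_{t-x}V(f,g^x)\,dx,
\]
first for partial sums and then by continuity. On $\{y<Y\}$ we have $u_d'+|d|u_d=-2v_d$, which integrates to
\[
U(f,g)-Q_tU(f,g)=-2\int_0^tQ_{t-x}V(f,g)\,dx.
\]
Adding the two identities gives
\begin{equation}\label{E:Duhamel}
U(f,g-g^t)=-2\int_0^tQ_{t-x}V(f,g-g^x)\,dx\quad\text{on }\{y<Y\}.
\end{equation}

For $s\ge0$ let $\Theta(t)=\|e^{-sy}U(f,g-g^t)\|$. Multiplying the two arguments of $U$ or $V$ by $e^{-s\sigma}$ and $e^{-s\tau}$ does not increase their norms, and it multiplies the result by $e^{-sy}$. Also, $Q_t$ is a contraction for the norm $\|e^{-sy}\cdot\|$. We use \eqref{E:Duhamel} and Proposition \ref{P:Holder} on $\{y<Y\}$, and Lemma \ref{L:bounds} on $\{y\ge Y\}$. This gives $\Theta\le C$ and
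\[
\Theta(t)\le C\int_0^t\Theta(x)^\gamma\,dx+Ce^{-sY},
\]
with $C$ independent of $s$ and $t$. For large $s$ take $t=e^{-sY/2}$. One application of this inequality gives $\Theta(x)\le Ct$ for $x\le t$, and a second gives $\Theta(t)\le Ct^{1+\gamma}$.

Replacing $g$ by $g^t$ multiplies $\Lambda_q(s,\xi)$ by $e^{-t(q+s-i\xi)}$. So Lemma \ref{L:support}(a), applied to $(f,g-g^t)$, yields
\[
|1-e^{-t(q+s-i\xi)}|\,|\Lambda_q(s,\xi)|\le Ct^{1+\gamma}.
\]
For fixed $q,\xi$ and large $s$, the first factor is at least $t$. Hence $\Lambda_q(s,\xi)=O(e^{-\gamma sY/2})$, and Lemma \ref{L:support}(b) gives $a(f)+a(g)\ge\gamma Y/2>0$.

\emph{Step 2: $a(f)+a(g)\ge Y$.} Passing to $(\bar G,\bar F)$ if necessary, we may assume that $a(f)>0$. This leaves room to smooth $f$ by moving it toward the unit circle. Let $0<\varepsilon<\min(a(f),t_0)$, and let $\kappa\ge0$ be a smooth function of integral one with compact support in $(0,\varepsilon)$. Put
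\[
\varphi_m(\sigma)=\int\kappa(t)e^{mt}f_m(\sigma+t)\,dt,
\]
and let $\tilde f$ have the coefficients
\[
\tilde f_m(\sigma)=\varphi_m'(\sigma)-m\varphi_m(\sigma)=-\int\big(\kappa'(t)+2m\kappa(t)\big)e^{mt}f_m(\sigma+t)\,dt.
\]
Then $(\tilde f,g)$ is a good pair. Replacing $f_m(\sigma)$ by $e^{mt}f_m(\sigma+t)$ turns $c_{mn}(y)$ into $e^{dt}c_{mn}(y+t)$. Replacing $f_m$ by $f_m'-mf_m$ turns $c_{mn}$ into $c_{mn}'+(n-m)c_{mn}$. So for $y<Y-\varepsilon$ the $d$th coefficient of $U(\tilde f,g)$ is
\[
\int\kappa(t)\,e^{dt}\,(F\diamond G)_d(y+t)\,dt=0.
\]
Thus $\|e^{-sy}U(\tilde f,g)\|=O(e^{-(Y-\varepsilon)s})$, and Lemma \ref{L:support} gives $a(\tilde f)\ge Y-\varepsilon-a(g)$. To the left of $Y-\varepsilon-a(g)$, the function $\varphi_m$ solves $\varphi_m'=m\varphi_m$. It vanishes for $\sigma<0$, so it vanishes on that whole half-line. As $\varepsilon\to0$ we have $\varphi_m\to f_m$ in $L^2$. Hence $a(f)\ge Y-a(g)$.
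\end{proof}

Theorems \ref{T:nec} and \ref{T:Titchmarsh} combine as follows.

\begin{corollary}\label{C:rad}
Let $(F,G)$ be an $R$-admissible pair of bounded symbols and let $H\in L^1$. If $T_FT_G-T_H$ has finite rank, then
\[
\max\big(\rad H,\sqrt R\,\big)=\max\big(\rad F\cdot\rad G,\sqrt R\,\big).
\]
In particular, $T_FT_G$ has infinite rank if both supports reach the unit circle.
\end{corollary}

\begin{proof}[Proof of Theorem B]
Part (a) is the case $R=0$ of the corollary. With $H=0$, it proves (b) when $\spec F$ is bounded above and $\spec G$ is bounded below.

The other three cases follow from the standard consideration of highest frequencies, as in \cite{Le,LRY}. Assume $F,G\ne0$. If $G$ has highest frequency $n$, then $T_Gz^k$ is a polynomial of degree exactly $k+n$ whenever $k+n\ge0$ and $\widehat\psi_n(2k+n+2)\ne0$. By the Blaschke condition, this holds for all $k$ outside a set of density zero.

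If both spectra are bounded above, it follows that the range of $T_FT_G$ contains polynomials of infinitely many degrees. If both are bounded below, we take adjoints. Finally, let $\spec F$ be bounded below and $\spec G$ bounded above. The ranges of $T_G$ and $T_{\bar F}$ each meet the polynomials of degree less than $L$ in a subspace of dimension $L-o(L)$. So the intersection of the two ranges is infinite dimensional. Since $T_F$ is injective on the range of its adjoint $T_{\bar F}$, the product $T_FT_G$ has infinite rank.
\end{proof}

\section{Examples}

\begin{example}
Both rank bounds in Theorem A are attained by operators that appear in \cite{LT}. For $M\ge2$, the operator $(M-1)I-MT_zT_{\bar z}+T_{z^M}T_{\bar z^M}$ has rank $M-1$, and its symbols are bounded with $M_1=M_2=M$. The operator $T_{1/\bar z}T_{\bar z}-I$ has rank one, with $M_1=M_2=1$.
\end{example}

\begin{example}
Let $F=G=(\log(1/|z|))^{-1/2}\in\SQH$. Then $c_{00}(y)=\pi$ for $y>0$, so $F\diamond G$ is a nonzero measure on the unit circle. The convolution of \cite{LT} does not exist here. Theorem A shows that $T_F^2-T_H$ has infinite rank for every $H\in L^1$.
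\end{example}

\begin{example}
Let $G$ be any bounded symbol with $\spec G\subset[-2,\infty)$, and take $F=z$. Then $c_{1n}'=e^yg_n-(n+1)c_{1n}$, so
\[
z\diamond G=\frac G{\bar z}-2\sum_{n\ge-2}z^{n+1}\int_{|z|}^1\psi_n(t)\,t^{-n-3}\,dt.
\]
Since $|c_{1n}(y)|\le e^y\int_0^y|g_n|$, the $L^2(\T)$ norm of this function on the circle $|z|=e^{-y}$ is at most $(1+2y)e^y\|G\|_\infty$. Hence $z\diamond G\in L^1$, and the rank bound in Theorem A gives the exact identity $T_zT_G=T_{z\diamond G}$. The choice $G=\bar z^2z$ recovers Ahern's formula $T_zT_{\bar z^2z}=T_{2|z|^2-1}$ from \cite{Ah}.
\end{example}

\begin{example}\label{X:entire}
Let $A(z)=\sum a_kz^k$ be entire but not a polynomial, and put $A_t(z)=\sum_{k\ge t}a_kz^{k-t}$. The positive operator
\[
Sh=\sum_{t\ge1}\inner h{A_t}A_t
\]
has infinite rank. Indeed, a linear relation among the $A_t$ would make $A$ rational, hence a polynomial. The integral kernel of $S$ is $\mathcal K(z,w)=\sum_{t\ge1}A_t(z)\overline{A_t(w)}$, and a telescoping sum gives
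\[
(1-z\bar w)\mathcal K(z,w)=E(z)+\overline{E(w)}-A(z)\overline{A(w)},
\]
where $E(z)=\frac12\sum_k|a_k|^2+\sum_{k>\ell}a_k\bar a_\ell z^{k-\ell}$ is entire. For bounded holomorphic $P$ and $Q$, the kernel of $T_PT_{\bar Q}$ is $P(z)\overline{Q(w)}(1-z\bar w)^{-2}$. Therefore
\[
S=T_ET_1+T_1T_{\bar E}-T_AT_{\bar A}-T_{zE}T_{\bar z}-T_zT_{\overline{zE}}+T_{zA}T_{\overline{zA}}.
\]
These six pairs $(F_j,G_j)$ are $0$-admissible, and $\inner{Sz^k}{z^\ell}=O(\rho^{k+\ell})$ for every $\rho>0$. The last assertion of Theorem \ref{T:nec} gives $\sum_jF_j\diamond G_j=0$, although $S$ has infinite rank.

Thus the criterion of \cite{LT} fails for entire symbols. The coefficients $a_k$ may tend to zero as fast as we wish, so no rate of decay can replace the bounds on the spectra in Theorem A.
\end{example}

\end{document}
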